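# Exact bounds and doubling of the Drude weight of Dirac-Weyl fermions in one-dimensional rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far interactions of arbitrary strength can change the Drude weight $D$ of Dirac-Weyl fermions on a Creutz ring. Pseudospin-symmetric interactions of any sign and range never raise $D$ above its free value $D_0$, and no density-density interaction raises it above $2\pi t\rho$, where $t$ is the hopping and $\rho$ the filling. For nearest-neighbor repulsion we obtain the leading correction in dilute rings to all orders in the couplings. A pure same-pseudospin repulsion $V$ enhances $D$ for $V<64t/17$ and suppresses it beyond. For long-range asymmetric repulsion we compute $D$ exactly in the thermodynamic limit. It rises to $2D_0$, which is optimal at low filling, and the enhancement survives at half filling and at finite temperature.

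*Introduction.*—A quantum ring threaded by a flux carries a persistent current [1], whose slope with respect to the flux is the Drude weight [2]. Galilean invariance protects this weight from interactions. The protection is lost when velocity is tied to an internal degree of freedom, as in graphene [3] and spin-orbit-coupled electron gases [4].

Bischoff, Jünemann, Polini, and Rizzi [5] studied this effect in a Creutz ladder [6] with a single Dirac-Weyl crossing. From low-order perturbation theory and density-matrix renormalization group data, they concluded that pseudospin-symmetric repulsion lowers $D$. They found that asymmetric repulsion can raise it, by more than 20%, away from half filling. Haller, Rizzi, and Filippone [7] extended the enhancement to general flux ladders, using first-order theory, bosonization, and simulations in which the corrections become comparable with $D_0$. Cazalilla [8] recently related such corrections to Bloch-band geometry within Hartree-Fock theory and bosonization. Enhancements also arise from frustrated hopping [9] and from pair hopping that couples to the flux [10].

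The analytical results for the ladder are restricted to weak coupling. They do not decide whether symmetric interactions always suppress $D$, whether asymmetry always enhances it, or how large the enhancement can be. Here we address these questions without expanding in the couplings. We use the fact that, at the Dirac-Weyl point, part of the flux can be traded for a global pseudospin rotation. The longer proofs are in the Supplemental Material (SM).

*Creutz ladder with interactions of arbitrary range.*—Take $N=\rho L\le L$ fermions on an even number $L$ of rungs, with spinors $c_j=(c_{j\uparrow},c_{j\downarrow})^{\rm T}$. Let $n_j=c_j^\dagger c_j$, $S^a_j=c_j^\dagger\sigma^ac_j$, and $S^a=\sum_jS^a_j$. The free Hamiltonian of Ref. [5] is

$$\mathcal H_0=\mathcal T(\varphi)+tS^x,\qquad \mathcal T(\varphi)=t\sum_kc_k^\dagger\left[\sigma^z\sin(k+\varphi)-\sigma^x\cos(k+\varphi)\right]c_k, \tag{1}$$

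where $\varphi=2\pi\Phi/L$ and $\Phi$ is the flux in units of the flux quantum. At $\varphi=0$ the Bloch matrix $h(k)$ has eigenvalues $\pm\varepsilon_k$, with $\varepsilon_k=2t|\sin(k/2)|$. We study $\mathcal H=\mathcal H_0+\mathcal H_1$ with

$$\mathcal H_1=\frac12\sum_{i,j}\left(w_{i-j}\,n_in_j+J_{i-j}\,S^z_iS^z_j\right). \tag{2}$$

Symmetric interactions have $J_r=0$. The model of Ref. [5],

$$\mathcal H_1=U\sum_jn_{j\uparrow}n_{j\downarrow}+\sum_{j,\sigma}\left(Vn_{j\sigma}n_{j+1,\sigma}+\tilde Vn_{j\sigma}n_{j+1,\bar\sigma}\right), \tag{3}$$

corresponds, up to a constant, to $w_0=U$, $w_{\pm1}=(V+\tilde V)/2$, and $J_{\pm1}=(V-\tilde V)/2$.

As in Ref. [5], we define $D$ from the ground-state energy $E$ by Kohn's formula,

$$D=\frac L{2\pi}\,\partial_\Phi^2E=\frac{2\pi}L\,\partial_\varphi^2E\Big|_{\varphi=0}. \tag{4}$$

For even $N$ the flux is measured from $\Phi=1/2$, which we absorb into the boundary condition. The free Fermi sea has energy $E_0\cos(\varphi/2)$, so

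$$D_0=-\frac{\pi E_0}{2L}\;\xrightarrow{L\to\infty}\;\pi ts,\qquad s=\frac2\pi\sin\frac{\pi\rho}2 . \tag{5}$$

Here $s=-\lim\langle S^x\rangle_0/L$ is the transverse polarization of the free gas.

Now let $\delta O=-\frac i2[S^y,O]$. Then $\delta S^x=-S^z$, $\delta S^z=S^x$, and $\delta\mathcal T=\partial_\varphi\mathcal T\equiv\mathcal J$, the current. For every real $\alpha$, $\mathcal H(\varphi)$ is therefore unitarily equivalent to

$$\mathcal H_\alpha(\varphi)=\mathcal T\big((1-\alpha)\varphi\big)+e^{-\alpha\varphi\delta}\left(tS^x+\mathcal H_1\right). \tag{6}$$

Its derivatives at $\varphi=0$ satisfy

$$\mathcal H'_\alpha=\mathcal J-\alpha\,\delta\mathcal H,\qquad \langle\mathcal H''_\alpha\rangle=L\left[(1-\alpha)^2K_1+\alpha^2K_2\right], \tag{7}$$

where

$$K_1=-\frac{\langle\mathcal T\rangle}L,\qquad K_2=-\frac{t\langle S^x\rangle}L+\frac1L\sum_{i,j}J_{i-j}\langle S^x_iS^x_j-S^z_iS^z_j\rangle .$$

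*Drude weight, exact bounds, and all-order solutions.*—For a nondegenerate ground state, expanding Eq. (6) in $\varphi$ gives

$$D=2\pi\left[(1-\alpha)^2K_1+\alpha^2K_2\right]-\frac{4\pi}L\sum_{n>0}\frac{|\langle n|\mathcal H'_\alpha|0\rangle|^2}{E_n-E}. \tag{8}$$

The first term is an upper bound on $D$ for every $\alpha$. By the variational principle, it remains one for degenerate ground states whenever the derivative in Eq. (4) exists. This combines sum-rule and resistor-network bounds [11,12] with the freedom to move orbitals inside the unit cell [13].

**(i) Universal bounds.** If $\mathcal H_1$ commutes with $S^y$, then $K_1+K_2=-\langle\mathcal H_0\rangle/L$. The choice $\alpha=1/2$ and Eq. (5) give

$$D\le D_0-\frac\pi{2L}\left(\langle\mathcal H_0\rangle-E_0\right)\le D_0 . \tag{9}$$

This proves the suppression seen in Ref. [5] for every size and filling, and for symmetric interactions of any strength, sign, and range. It is strict unless the free Fermi sea remains a ground state.

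For arbitrary $\mathcal H_1$ we take $\alpha=0$. The one-particle eigenvalues of $\mathcal T$ are $\pm t$, so

$$D\le2\pi t\rho,\qquad \frac D{D_0}\le\frac{\pi\rho}{\sin(\pi\rho/2)}=2+O(\rho^2). \tag{10}$$

**(ii) Dilute rings at any coupling.** Consider model (3) with arbitrary $U,V,\tilde V\ge0$. For every fixed $N\ge2$ and $L\to\infty$,

$$D=D_0+\frac{\pi^3N^2(N^2-1)}{6L^4}\,\gamma+o(L^{-4}). \tag{11}$$

In units where $t=1$, the coefficient is given by

$$\begin{aligned}4Z^2\gamma={}&4(V-\tilde V)-(\tilde V+2u_0+4u_1)^2-(\tilde V+2u_1+2u_2)^2-7(u_1+u_2)^2\\&-2(u_1-u_2-u_0)^2-\frac{4(2u_1-u_0-V+\tilde V)^2}{V+4},\end{aligned} \tag{12}$$

where $Z=1+\tilde V+u_0+3u_1+u_2$ and

$$u_0=\frac U{2U+8},\qquad u_1=\frac{V(\tilde V+u_0+4)}{2V+16},\qquad u_2=\frac{\tilde V(\tilde V+u_0+2u_1+2)}{4\tilde V+16}. \tag{13}$$

To first order $\gamma=V-\tilde V$, and Eq. (11) reproduces the large-$L$ limit of the first-order correction $D_1$ of Ref. [5]. None of the other terms in Eq. (12) is positive. The condition $V>\tilde V$ is thus necessary for $\gamma>0$, but it is not sufficient. For $U=\tilde V=0$,

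$$\gamma=\frac{tV(64t-17V)}{(8t+7V)^2}, \tag{14}$$

which changes sign at $V=64t/17$. A pure Hubbard interaction gives $\gamma=-7tU^2/[4(8t+3U)^2]$.

For $U=0$ and $V=2\tilde V=4t$ we obtain $\gamma=-277t/676$. Reference [5] reports an enhancement for these couplings at finite filling. With the normalization of Eq. (3), that enhancement cannot extend to sufficiently dilute rings.

**(iii) Doubling at finite density.** Let all fermions of equal pseudospin repel each other with the same energy $2J/L>0$. Up to a constant, $\mathcal H_1=J(S^z)^2/2L$. As $L\to\infty$ at any filling $0<\rho<1$,

$$D\to D_*=\pi ts\left(1+\frac{Js}{2t+Js}\right). \tag{15}$$

The ratio $D_*/D_0$ grows monotonically from 1 to 2. At $\rho=1/2$ and $J=4t$ the enhancement is 47%.

The limit $2D_0$ is a fraction $\sin(\pi\rho/2)/(\pi\rho/2)$ of the bound (10). This is 90% at $\rho=1/2$ and 97% at $\rho=1/4$. Hence the largest ratio $D/D_0$ attainable with interactions of the form (2) tends to exactly 2 as $\rho\to0$.

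The mechanism is the following. Write $J_r=J\kappa_r$ with $\sum_r\kappa_r=1$. The operator $\mathcal I=\mathcal J+tS^z$ has Bloch matrix $\cot(k/2)\,h(k)$ and commutes with $\mathcal H_0$. For $\alpha=t/(2t+Js)$, Eq. (7) becomes the identity

$$\mathcal H'_\alpha=(1-\alpha)\,\mathcal I-\frac{\alpha J}2\sum_{i,j}\kappa_{i-j}\{S^x_i+s,\,S^z_j\}. \tag{16}$$

This is a conserved quantity of the free gas plus a product of two fluctuations. We prove in the SM that its contribution to Eq. (8) vanishes, while $K_1\to ts$ and $K_2\to ts+Js^2$. The first term of Eq. (8) then equals $D_*$.

Equation (15) has the form expected from the random-phase approximation, and a related link between $D$ and a spin susceptibility appears in Ref. [4]. In the present model the expression is exact.

*Stability against finite range, temperature, and commensurate filling.*—Consider now

$$\mathcal H_1=\frac12\sum_{i,j}\kappa_{i-j}\left[w(n_i-\rho)(n_j-\rho)+JS^z_iS^z_j\right],\qquad w,J\ge0 . \tag{17}$$

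The kernel $\kappa_r\ge0$ is even, sums to one, and has a nonnegative Fourier transform. Its range is $R=1/\kappa_0\le L$, and $R\to\infty$ is a Kac limit [14]. Any positive, convex, nonincreasing function of the distance on the ring is allowed after normalization. For $w\ge J$ all pair interactions are repulsive.

We use the grand-canonical state at chemical potential $|\mu|<2t$ and temperature $T\ge0$, with $T=0$ understood as a limit. The quantities $\rho$ and $s=-\langle S^x\rangle_0/L$ refer to the free gas at the same $\mu$ and $T$. The optical weight in a Lorentzian window of width $\eta$ around zero frequency is

$$D_\eta=2\pi K_1-\frac{2\pi}L\sum_{m,n}\frac{(p_m-p_n)(E_n-E_m)}{(E_n-E_m)^2+\eta^2}\,|\mathcal J_{mn}|^2, \tag{18}$$

where $p_m$ are the Gibbs weights. In a nondegenerate ground state, $\eta\to0$ at fixed $L$ returns Eq. (4). Taking $L\to\infty$ first gives the weight of the $\delta(\omega)$ peak in the same normalization.

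**(iv) Stability.** In units where $t=1$, for $R^{-1/12}\le\eta\le1$,

$$D_\eta\ge D_*-\frac{C}{\eta R^{1/12}}, \tag{19}$$

with $C$ independent of $L$, $T$, and the kernel. Moreover,

$$\lim_{\eta\to0}\,\limsup_{R\to\infty}|D_\eta-D_*|=0 . \tag{20}$$

The case $w=J=0$ shows that $\pi ts$ is the free Drude weight at every temperature.

For the power laws $\kappa_r\propto(1+|r|)^{-\zeta}$ with $0\le\zeta\le1$, the limit $R\to\infty$ is simply the thermodynamic limit. Equation (15) then gives the exact Drude weight at all temperatures and for any symmetric part $w$. This includes half filling, where at $T=0$

$$\frac D{D_0}=1+\frac J{\pi t+J}. \tag{21}$$

By contrast, Ref. [5] found $D\to0$ at half filling for nearest-neighbor repulsion.

*Discussion.*—At the Dirac-Weyl point, an enhancement requires an interaction that breaks rotations about the pseudospin $y$ axis. Its size then depends on the range. In dilute rings, strong nearest-neighbor repulsion acts increasingly like a hard core and reverses the effect. Long-range repulsion leaves the Fermi sea locally intact and moves all of the free gas's optical weight, $2\pi K_1=2D_0$, to zero frequency. Cavity-mediated interactions [15], made pseudospin selective, are thus a natural setting in which to look for the doubling.

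Three questions remain open. The error in Eq. (11) is controlled at fixed $N$ and not at fixed density. At fixed finite range, Eq. (19) establishes a narrow peak but does not exclude a small gap or linewidth. Finally, at finite filling we have located the optimal Drude weight only between $2D_0$ and $2\pi t\rho$.

## Supplemental Material

We prove results (ii)–(iv) in turn. Throughout, $t=1$, and $c,C$ are positive constants independent of $L$.

### Dilute rings

The ground-state energy of a dilute one-dimensional gas is governed by a scattering length [16]. We need the flux dependence of this length, and error bounds that survive two derivatives. In this section constants may depend on $N$ and on the couplings.

*Chain representation.*—Define

$$a_{2j}=(-1)^j\,\frac{c_{j\uparrow}-ic_{j\downarrow}}{\sqrt2},\qquad a_{2j+1}=(-1)^j\,\frac{ic_{j\uparrow}-c_{j\downarrow}}{\sqrt2}.$$

Let $H(\theta)=\mathcal H_{1/2}(\varphi)$ with $\theta=\varphi/2$. Its kinetic part is the uniform chain $-\sum_x(e^{-i\theta}a^\dagger_{x+1}a_x+{\rm H.c.})$ on $2L$ sites. In its interaction, $S^z_j$ is replaced by $ie^{-i\theta}a^\dagger_{2j+1}a_{2j}+{\rm H.c.}$

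No term changes the cyclic order of the particles, and our boundary condition cancels the exchange sign. We may therefore use periodic wave functions of $x_1<\dots<x_N<x_{N+1}=x_1+2L$. They are set to zero when any gap $d_n=x_{n+1}-x_n$ vanishes.

*Two particles.*—On the infinite chain we seek a solution at the threshold energy $-4\cos\theta$ of the form

$$\psi(x_1,x_2)=f_d+(-1)^{x_1}i^{d-1}g_d,\qquad d=x_2-x_1,\qquad f_0=g_0=0 .$$

Two particles on one rung have amplitude $\ell_0=f_1+g_1$. On adjacent rungs the four amplitudes are $f_1-g_1$, $f_2\pm ig_2$, and $f_3-g_3$. The operator $S^z_jS^z_{j+1}$ exchanges the first with the last, and exchanges the middle two with phases $-e^{\pm2i\theta}$.

Put $\ell_{1,2}=(f_3-g_3)\pm(f_1-g_1)$ and $e_d=f_d-f_{d-1}-1$. The Schrödinger equation has real coefficients in these variables and is the stationarity condition of

$$\begin{aligned}\mathcal Q={}&\sum_{d\ge1}\left[2\cos\theta\,e_d^2+4\cos\theta\,g_d^2+4\sin\theta\,g_dg_{d+1}\right]+\frac U2\ell_0^2+\frac V4\ell_1^2+\frac{\tilde V}4\ell_2^2\\&+\tilde V(f_2\cos\theta+g_2\sin\theta)^2+V(f_2\sin\theta-g_2\cos\theta)^2 .\end{aligned} \tag{S1}$$

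For $|\theta|<\pi/4$ the quadratic part in $(e,g)$ is strictly positive. The square-summable minimizer is therefore unique and analytic in $\theta$. It has exponentially decaying $g_d$ and $e_d=0$ for $d>3$. Thus $f_d=d-b$ for $d\ge3$, with $b=-(e_1+e_2+e_3)$. Stationarity under a common rescaling of $f_1,f_2,f_3$, and $g$ shows that the minimum is

$$Q(\theta)=2b(\theta)\cos\theta. \tag{S2}$$

At $\theta=0$ only $g_1$ and $g_3$ are nonzero among the $g_d$, and the minimizer is

$$\begin{gathered}Ze_1=-(\tilde V+2u_0+4u_1),\quad Ze_2=-(\tilde V+2u_1+2u_2),\quad Ze_3=-2(u_1+u_2),\\ Zg_1=u_1-u_2-u_0,\qquad Zg_3=u_1+u_2 .\end{gathered} \tag{S3}$$

To check this, note that Eq. (S3) gives

$$Zf_2=2,\quad Z\ell_0=1-2u_0,\quad Z\ell_1=4+\tilde V+u_0-2u_1,\quad Z\ell_2=2+\tilde V+u_0+2u_1-4u_2 .$$

By Eq. (13), $Z(U\ell_0,V\ell_1,\tilde V\ell_2)=(8u_0,16u_1,16u_2)$. The five stationarity conditions then reduce to Eq. (S3).

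At first order in $\theta$ only $g_2$ and $g_4$ change. They enter $\mathcal Q$ through

$$(V+4)g_2^2+2\theta g_2\left[2(g_1+g_3)-(V-\tilde V)f_2\right]+4g_4^2+4\theta g_3g_4 .$$

Minimizing this and adding the explicit $\theta^2$ terms of Eq. (S1) gives

$$\frac{Q''(0)}2=(V-\tilde V)f_2^2-\sum_de_d^2-2g_1^2-3g_3^2-\frac{[2(g_1+g_3)-(V-\tilde V)f_2]^2}{V+4}=4\gamma . \tag{S4}$$

*An approximate $N$-particle eigenstate.*—Let $\theta$ be small and real. Put $\Lambda=2L-Nb$ and

$$F=\prod_{m<n}\sin\frac{\pi[x_n-x_m-(n-m)b]}\Lambda .$$

This hard-rod wave function is a determinant of plane waves with momenta $2\pi l/\Lambda$, where $l=-\frac{N-1}2,\dots,\frac{N-1}2$. It is invariant under translations and cyclic relabeling. It solves the free difference equation on $\mathbb Z^N$ with energy

$$E_*(\theta)=-2\cos\theta\,\frac{\sin(\pi N/\Lambda)}{\sin(\pi/\Lambda)}=E_0\cos\theta+\frac{\pi^2N^2(N^2-1)}{24L^3}\,Q(\theta)+O(L^{-4}). \tag{S5}$$

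This expansion is uniform on a fixed complex disk of $\theta$.

Since $F$ vanishes at each $d_n=b$, we have $F=\tilde F\prod_{n=1}^N[(d_n-b)/\Lambda]$, where $\tilde F$ is a fixed entire function of the variables $(d_n-b)/\Lambda$. Define

$$\Psi=\tilde F\prod_{n=1}^N\frac{\psi(x_n,x_{n+1})}\Lambda,\qquad r=[H(\theta)-E_*]\Psi .$$

Then $\|\Psi\|^2$ is of order $L^N$, and we claim that pointwise

$$|r|\le CL^{-2}\,\mathcal W,\qquad \mathcal W=\sum_ne^{-cd_n}. \tag{S6}$$

To prove this, write $\psi=d-b+\chi$, with $\chi$ exponentially decaying, and expand the product.

1. The term without $\chi$ is $F$, which solves the free equation.
2. Terms with two or more factors $\chi$ obey Eq. (S6) individually.
3. The interaction also obeys it on configurations with two gaps of size at most 3, because $\Psi=O(L^{-2})$ there.
4. In a term with one factor $\chi$, the prefactor $F/(d_n-b)$ is $O(L^{-1})$ and changes by $O(L^{-2})$ under bounded displacements. We may treat it as constant and replace $E_*$ by $-2N\cos\theta$. The two-particle equation then cancels this term against the interaction of the pair $(n,n+1)$.

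This proves Eq. (S6), and in particular $\|r\|\le CL^{-5/2}\|\Psi\|$.

*Identification of the ground state.*—Let $G(\theta)=H(\theta)+2N\cos\theta$, and let $\mathcal K$ be the noninteracting part of $G(0)$. Since the couplings are nonnegative, $G(0)\ge\mathcal K$. The lowest eigenvalue $\lambda_1$ of $\mathcal K$ is of order $L^{-2}$, and the next is at least $(1+c)\lambda_1$. By Eq. (S6), $G(0)$ has an eigenvalue $\lambda_1[1+o(1)]$ among translation-invariant states. The ground state is therefore simple and translation invariant, and we restrict to that sector.

*Uniform analyticity.*—The form $\langle\phi|\mathcal K|\phi\rangle$ is the sum of squared differences of $\phi$ over single-particle steps. Moving particle $n+1$ onto particle $n$, where $\phi$ vanishes, bounds $|\phi|^2$ by $d_n$ times the squared differences along that path. Summing with weights $e^{-cd_n}$ gives

$$\mathcal W\le C\mathcal K . \tag{S7}$$

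The kinetic part of $G(\theta)$ is $\mathcal K\cos\theta+2\sin\theta\sum_n\sin q_n$, where $q_n\in(-\pi,\pi]$ are the chain momenta. In our sector $\sum_nq_n\in\pi\mathbb Z$. If all $|q_n|<\pi/N$, this sum vanishes and $|\sum\sin q_n|\le\sum|q_n|^3/6$. Otherwise $\mathcal K\ge c$. In both cases $|\sum\sin q_n|\le C\mathcal K$.

The interaction is bounded and acts only where some $d_n\le3$. Together with Eq. (S7), these facts imply, for complex $|\theta|\le1$,

$$\left\|G(0)^{-1/2}\,[G(\theta)-G(0)]\,G(0)^{-1/2}\right\|\le C|\theta| .$$

The resolvent series on a circle of radius $c\lambda_1/2$ about $\lambda_1$ therefore converges for $|\theta|\le\theta_0$, with $\theta_0$ independent of $L$. On this disk the eigenvalue $E(\theta)$ is analytic, and $E-E_*=O(L^{-2})$.

For real $\theta$ in the disk, all other eigenvalues of the sector stay a distance of at least order $L^{-2}$ from $E_*$. The normalized eigenvector $\phi$ thus has overlap $1-o(1)$ with $\Psi/\|\Psi\|$. It also obeys $\langle\phi|\mathcal K|\phi\rangle=O(L^{-2})$. Equations (S6) and (S7) and the Cauchy-Schwarz inequality give

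$$|E-E_*|=\frac{|\langle\phi|r\rangle|}{|\langle\phi|\Psi\rangle|}\le CL^{-5/2}\langle\phi|\mathcal W|\phi\rangle^{1/2}\le CL^{-7/2}.$$

On $|\theta|\le\theta_0/2$, the Taylor polynomial of $E-E_*$ of degree $\lceil2\log_2L\rceil$ has error $O(L^{-4})$. This polynomial is therefore $O(L^{-7/2})$ on the real segment. Markov's polynomial inequality bounds its second derivative by $O(L^{-7/2}\ln^4L)$. Inserting Eqs. (S4) and (S5) into $D=(\pi/2L)\,\partial_\theta^2E$ proves Eq. (11).

### Infinite-range repulsion

*Occupied momenta.*—For $\mathcal H_1=J(S^z)^2/2L$, each $n_k=c_k^\dagger c_k$ is conserved at every flux. Take a ground state with definite $n_k$. If several such sectors tie, the proof applies to each of them.

The free Fermi sea has $\langle(S^z)^2\rangle_0\le L$, so $E\le E_0+J/2$. It follows that

$$\langle\mathcal H_0\rangle=E_0+O(1),\qquad \langle(S^z)^2\rangle\le L . \tag{S8}$$

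Let $\varepsilon_F=2\cos(\pi\rho/2)>0$. Suppose that a momentum $q$ is doubly occupied, or singly occupied with $\varepsilon_q<\varepsilon_F/2$. Then some $k$ in the free Fermi sea is empty.

Move one particle from $q$ to $k$. Put the particles at these two momenta in the lower band, and keep the reduced state of the other modes. This lowers $\langle\mathcal H_0\rangle$ by at least $\varepsilon_F/2$. By Eq. (S8), it changes $\langle\mathcal H_1\rangle$ only by $O(L^{-1/2})$, which is impossible for large $L$. The sector therefore consists of $N$ spins, all with $2\varepsilon_k\ge\varepsilon_F$.

Sums now run over occupied momenta. Let $\nu_k$ project onto the upper band, and let $\mathcal N=\sum\nu_k$. Write $\sigma^z_k=z_k(1-2\nu_k)+x_k\tau_k$, where $\tau_k$ flips the band and $z_k^2+x_k^2=1$. Up to a constant the Hamiltonian is

$$\tilde H=\sum_k2\varepsilon_k\nu_k+\frac J{2L}(S^z)^2,$$

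and its lowest eigenvalue is at most $J/2$.

We use the identity $\frac12\{\mathcal N,(S^z)^2\}=S^z\mathcal NS^z+\frac12[S^z,[S^z,\mathcal N]]$, whose last term is at least $-L$. In an eigenstate with eigenvalue $\tilde E=O(1)$ it gives

$$\tilde E\langle\mathcal N\rangle\ge\varepsilon_F\langle\mathcal N^2\rangle+\frac J{2L}\langle S^z\mathcal NS^z\rangle-\frac J2 .$$

Consequently,

$$\langle\mathcal N^2\rangle=O(1),\qquad\langle S^z\mathcal NS^z\rangle=O(L). \tag{S9}$$

*The gap within the sector.*—We compare the spins with bosons [17] through the min-max principle, as is done for mean-field Bose gases [18]. Let

$$H_B=\sum_k2\varepsilon_k\beta_k^\dagger\beta_k+\frac J{2L}M^2,\qquad M=\sum_k\left[z_k+x_k(\beta_k+\beta_k^\dagger)\right].$$

Adding a convex quadratic potential cannot lower a normal frequency, so the gap of $H_B$ is at least $\varepsilon_F$.

Identify the spin space with the range of the projector $P$ onto at most one boson per mode, and extend $\mathcal N$ to the boson number. For $\phi=P\phi$,

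$$S^z\phi=PM\phi-2\sum_kz_k\nu_k\phi,\qquad\|(1-P)M\phi\|^2\le2\langle\phi|\mathcal N|\phi\rangle . \tag{S10}$$

We may assume that the second eigenvalue of $\tilde H$ is at most $J/2+\varepsilon_F$, since otherwise its gap already exceeds $\varepsilon_F$. By Eqs. (S9) and (S10), the two quadratic forms then differ by $O(L^{-1/2})$ on the span of the two lowest spin eigenstates. Hence $E_B^{(i)}\le\tilde E^{(i)}+o(1)$ for $i=1,2$.

For the converse, let $\Omega$ be the ground state of $H_B$. The argument leading to Eq. (S9) gives $\|\mathcal N\Omega\|=O(1)$, and $\|M\Omega\|=O(\sqrt L)$. The commutation relations give

$$(H_B-E_B^{(1)}+2\varepsilon_k)\beta_k\Omega=-\frac JLx_kM\Omega,\qquad (H_B-E_B^{(1)}+4\varepsilon_k)\beta_k^2\Omega=-\frac JLx_k(2M\beta_k+x_k)\Omega .$$

The first equation implies $\|H_B^{1/2}\beta_k\Omega\|=O(L^{-1/2})$, so $\|M\beta_k\Omega\|=O(1)$. The second then implies $\|\beta_k^2\Omega\|=O(1/L)$. Summing over $k$ gives $\|(1-P)\Omega\|^2=O(1/L)$.

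Since $\|PM(1-P)\|\le\sqrt{2N}$, Eq. (S10) yields $\|S^zP\Omega\|\le\|M\Omega\|+O(1)$. The trial state $P\Omega$ therefore gives $\tilde E^{(1)}\le E_B^{(1)}+o(1)$. We conclude that the gap of $\tilde H$ is at least $\varepsilon_F-o(1)$.

*Evaluation of Eq. (8).*—In this sector $\mathcal I$ is a constant plus $\sum_kO(1)\nu_k$, so its variance is $O(1)$.

The operator $S^x$ equals $-\sum\varepsilon_k/2$ plus a sum of $\nu_k$ and $\tau_k$ with bounded coefficients. By Eq. (S8), $\sum\varepsilon_k/2=Ls+o(L)$. Hence, for every $\phi$ in the sector,

$$\|(S^x+Ls)\phi\|\le o(L)\|\phi\|+C\sqrt L\,\|(\mathcal N+1)^{1/2}\phi\| . \tag{S11}$$

Apply this to $\phi=S^z|0\rangle$, and use Eqs. (S8) and (S9) together with $\|[S^x,S^z]\|=O(L)$. The second term of Eq. (16), with $\kappa_r=1/L$, then maps $|0\rangle$ to a vector of norm $o(\sqrt L)$. So $\mathcal H'_\alpha$ has variance $o(L)$. It preserves the sector, and the gap makes the last term of Eq. (8) vanish as $L\to\infty$.

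Finally, Eq. (S11) with $\phi=|0\rangle$, Eq. (S8), and $E_0/L\to-2s$ give $K_1\to s$ and $K_2\to s+Js^2$. This proves Eq. (15).

### General kernels and finite temperature

In this section constants may depend on $w$, $J$, and $\mu$. We set $\epsilon=R^{-1/6}$, and $\langle\cdot\rangle_0$ denotes the free Gibbs state.

Call the translates $o_j$ of a finite-range, number-conserving Hermitian bilinear *centered* if $\langle o_j\rangle_0=0$. Examples are $n_j-\rho$, $S^z_j$, and $S^x_j+s$. Let $\bar o_j=\sum_i\kappa_{j-i}o_i$.

In the free state, a bilinear with one-body matrix $O$ has variance at most ${\rm tr}\,O^\dagger O$. The kernel obeys $\sum_r\kappa_r^2\le1/R$ and $\sum_q\hat\kappa_q=L/R$. Therefore

$$\langle\bar o_j^2\rangle_0\le C/R,\qquad\langle\mathcal H_1\rangle\le\langle\mathcal H_1\rangle_0\le CL/R, \tag{S12}$$

where the middle inequality is Bogoliubov's.

*Approximate Wick theorem.*—We make Gaudin's recursion [19] quantitative. Let $\mathcal L=[\mathcal H-\mu N,\,\cdot\,]$, which is self-adjoint for the norm $|X|^2=\langle\{X^\dagger,X\}\rangle$. With $n_F$ the Fermi function, the Gibbs state obeys

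$$\langle Xa\rangle=\langle\{X,n_F(-\mathcal L)a\}\rangle . \tag{S13}$$

The commutator $[\mathcal H_1,c_{j\sigma}]$ is minus the product of $c_{j\sigma}$ and $w\,\overline{(n-\rho)}_j\pm J\bar S^z_j$, in either order, up to $O(1/R)$. Since $0\le\hat\kappa_q^2\le\hat\kappa_q$, we obtain

$$\sum_{j\sigma}\big|[\mathcal H_1,c_{j\sigma}]\big|^2\le C\langle\mathcal H_1\rangle+CL/R^2\le CL/R .$$

Let $a_\lambda$ be the free modes, with energies $\xi_\lambda$ measured from $\mu$. At every temperature, $|n_F(\omega)-n_F(\xi)|\le\min(1,|\omega-\xi|/|\xi|)$. Hence

$$\big|[n_F(-\mathcal L)-n_F(\xi_\lambda)]a_\lambda\big|\le\min\left(1,\frac{|[\mathcal H_1,a_\lambda]|}{|\xi_\lambda|}\right).$$

Only $O(LR^{-1/3})$ modes have $|\xi_\lambda|<R^{-1/3}$. The squares of these errors therefore sum to $O(LR^{-1/3})$. By Parseval's identity and translation invariance, replacing $n_F(-\mathcal L)c_{j\sigma}$ by its free counterpart in Eq. (S13) costs $O(\epsilon\|X\|)$.

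After this replacement, Eq. (S13) is the recursion that generates the free Wick theorem. By induction on the degree, every monomial $X$ of bounded degree in the site operators satisfies $\langle X\rangle=\langle X\rangle_0+O(\epsilon)$.

Call an operator *extensive* if it is a translation-invariant, number-conserving sum of such monomials whose absolute coefficients add up to $O(L)$. Only monomials that share a site can fail to commute, so commutators of extensive operators are extensive. For every extensive $X$,

$$\langle X\rangle=\langle X\rangle_0+O(\epsilon L). \tag{S14}$$

*Products of fluctuations.*—Let $B=\sum_{ij}\kappa_{i-j}o_io'_j$, with $o$ and $o'$ centered. For extensive $X$,

$$[B,X]=\sum_j\left([o_j,X]\,\bar o'_j+\bar o_j\,[o'_j,X]\right),$$

and the commutators on the right have norm $O(1)$. Equations (S12) and (S14) and the Cauchy-Schwarz inequality give

$$\langle B\rangle=O(\epsilon L),\qquad\langle[B,X]\rangle=O(\epsilon L). \tag{S15}$$

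Likewise $\langle[\mathcal I,X]\rangle=O(\epsilon L)$, because $\mathcal I$ commutes with the free Gibbs state.

The Bloch vector of $\mathcal T-S^x$ is orthogonal to that of $h(k)$, so $\langle\mathcal T\rangle_0=\langle S^x\rangle_0$. It follows that $K_1=s+O(\epsilon)$ and $K_2=s+Js^2+O(\epsilon)$.

*Lower bound.*—Introduce the seminorm $\|X\|_*^2=\langle[X^\dagger,[\mathcal H,X]]\rangle/L$ on number-conserving operators. The map $\mathcal L$ is self-adjoint for it as well. Equation (18) reads

$$D_\eta/2\pi=K_1-\|(\eta+i\mathcal L)^{-1}\mathcal J\|_*^2 .$$

Take $\alpha=1/(2+Js)$. Equation (16) and the preceding estimates give $\|\mathcal H'_\alpha\|_*^2=O(\epsilon)$. We also have $\mathcal J=\mathcal H'_\alpha+\frac\alpha2i\mathcal LS^y$ and $\|S^y\|_*^2=4(K_1+K_2)$. The spectral theorem then gives, for $\sqrt\epsilon\le\eta\le1$,

$$\frac{D_\eta}{2\pi}=K_1-\alpha^2(K_1+K_2)+\frac{\alpha^2}4\left\|\frac\eta{\eta+i\mathcal L}S^y\right\|_*^2+O\!\left(\frac{\sqrt\epsilon}\eta\right). \tag{S16}$$

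The first two terms add up to $D_*/2\pi+O(\epsilon)$, and the third is nonnegative. This proves Eq. (19).

*Upper bound.*—It remains to show that the third term of Eq. (S16) vanishes in the limit. Fix an integer $l$ and let $\varpi_k=\cos^{2l}(k/2)$. Let $Y$ and $A$ be the bilinears with Bloch matrices

$$Y(k)=\varpi_k\sigma^y,\qquad A(k)=-i\,\frac{1-\varpi_k}{4\varepsilon_k^2}\,[h(k),\sigma^y] .$$

Both are trigonometric polynomials, so $Y$ and $A$ have finite range. Since $[h,[h,\sigma^y]]=4\varepsilon_k^2\sigma^y$,

$$S^y=Y+i\mathcal LA-i[\mathcal H_1,A].$$

The bilinears $i[n_j,A]$ and $i[S^z_j,A]$ are centered. Indeed, the first sums to zero over $j$. The second sums to an operator with Bloch matrix proportional to $\sigma^y$, whose free mean vanishes. Thus $[\mathcal H_1,A]$ is a sum of operators of type $B$, and its seminorm vanishes as $R\to\infty$.

In the same way, $i[\mathcal H_1,Y]$ equals $JyS^z$ plus operators of type $B$. Here $y=\langle i[S^z,Y]\rangle_0/L$ is at most of the order of the average of $\varpi_k$, which is $O(l^{-1/2})$ for large $L$. The contribution of $\mathcal H_0$ to $\|Y\|_*^2$ is at most of the same order, so $\limsup_{R\to\infty}\|Y\|_*^2\le Cl^{-1/2}$. Therefore

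$$\limsup_{R\to\infty}\left\|\frac\eta{\eta+i\mathcal L}S^y\right\|_*\le Cl^{-1/4}+C_l\,\eta .$$

Letting $\eta\to0$ and then $l\to\infty$ proves Eq. (20).
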